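\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\title{Approximations in exact categories, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theor]{Setup}
\newtheorem{constr}[theor]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Filt}[1]{\textup{Filt-}#1}
\newcommand{\ICells}{\mathcal{I}\textup{-Cells}}
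\newcommand{\lperp}[1]{{}^{\perp_1}#1}
\newcommand{\lifts}{\mathrel{\square}}
\newcommand{\la}{\longrightarrow}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Saor\'\i{}n and
\v{S}\v{t}ov\'\i\v{c}ek on precovers, preenvelopes and complete cotorsion pairs
in exact categories, under its original hypotheses. Instead of running the
usual small object argument, we attach a single cell for an arbitrary
unsolvable lifting problem as long as there is one, and show that this process
has to stop.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many constructions of model structures and triangulated adjoints rest on a
theorem of Saor\'\i{}n and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 2.13]{SS}. For
a set $\clS$ of objects in a suitable exact category, it has two principal
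consequences:
\begin{enumerate}
\item The transfinite extensions of objects of $\clS$ form a precovering class.
\item The cotorsion pair generated by $\clS$ is complete as soon as its left
hand class is generating. For modules, this is due to Eklof and
Trlifaj~\cite{ET}.
\end{enumerate}

The original proof uses Quillen's small object argument~\cite{Q}, and so do the
later treatments by \v{S}\v{t}ov\'\i\v{c}ek~\cite{St}, Li~\cite{Li} and
Gillespie~\cite[Chapter 9]{Gi}. Enochs~\cite{En2} has a different approach
to~(1) for modules. Each step of Quillen's argument deals with all the current
lifting problems at once, by means of a coproduct. The theorem, however, is
about objects built from one cell at a time, in a category which need not be
cocomplete. Besides the small object argument itself, one therefore proves that
\begin{itemize}
\item coproducts of inflations are inflations, so that the step can be carried
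out \cite[Lemma 1.4]{SS};
\item each step can be unfolded into a transfinite sequence of single cells
(\cite[Lemma 2.2]{SS}, \cite[Lemma 2.1.13]{H2});
\item the resulting sequence of sequences can be merged into one
(\cite[Lemma 2.1.12]{H2}, \cite[\S10.2]{Hir}).
\end{itemize}

Our point is that all four arguments can be replaced by one observation. Pick
any lifting problem which has no solution, attach one cell to solve it, and
repeat. \emph{However the problems are picked, this process stops.} The proof,
in Proposition~\ref{prop:stop}, takes two paragraphs. It needs no coproducts,
no enumeration of the problems and no estimate of their number, and the output
is a cell complex by definition.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:cells}
we prove the proposition and then all six assertions of
\cite[Theorem 2.13]{SS}. The deduction uses known ideas, which we prove in
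full: Salce's pushout~\cite{Sal}, and the derivation of Eklof's lemma from
lifting properties, as in~\cite{PS}. The lemma on refining filtrations
\cite[Lemma 2.10]{SS} is not needed. Beyond the axioms and their immediate
consequences, the only fact about exact categories that we quote is the
description of pushouts of inflations. Section~\ref{sec:appl} passes from sets
of inflations to sets of objects, by an argument which also dispenses with the
appendix of~\cite{SS} and with the assumption that sections have cokernels.
The antecedents of Proposition~\ref{prop:stop} are discussed in
Remark~\ref{rem:history}.

\section{Preliminaries}
\label{sec:prelim}

The terminology follows~\cite{SS}. Categories have small Hom-sets, and the
classes of compositions and filtered objects below are taken up to isomorphism.
As is usual with large categories, we allow choice for classes. This adds no
hypothesis, since G\"odel--Bernays set theory with global choice is conservative
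over ZFC~\cite{Fe}.

\subsection{Cells and lifting problems}

By a {\bf sequence} we mean a direct system $(Y_\alpha)_{\alpha\le\lambda}$,
with $\lambda$ an ordinal, such that $Y_\gamma=\colim_{\alpha<\gamma}Y_\alpha$
for each limit ordinal $\gamma\le\lambda$. Its {\bf steps} are the maps
$Y_\alpha\to Y_{\alpha+1}$, and $Y_0\to Y_\lambda$ is their {\bf transfinite
composition}. Let $\I$ be a set of morphisms. If every step is a pushout of a
member of $\I$, then $Y_0\to Y_\lambda$ is a {\bf relative $\I$-cell complex}.
We write $\ICells$ for the class of those $X$ for which $0\to X$ is a relative
$\I$-cell complex.

A {\bf lifting problem} $(j,u,v)$ for a morphism $p$ is a commutative square
\[
\begin{CD}
A @>u>> Y\\
@VjVV @VVpV\\
B @>v>> M.
\end{CD}
\]
A {\bf solution} is a map $h\colon B\to Y$ with $hj=u$ and $ph=v$. We write
$j\lifts p$ if all problems with the given $j$ and $p$ are solvable, and call
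$p$ {\bf $\I$-injective} if $i\lifts p$ for all $i\in\I$.

\subsection{Exact categories}

We refer to~\cite{Bu} for exact categories. By \cite[Proposition 2.12]{Bu}, a
commutative square with two parallel inflations is a pushout if and only if it
induces an isomorphism between their cokernels. The equation
$\Ext^1_\C(X,T)=0$ means that every conflation $0\to T\to E\to X\to0$ splits.

\begin{setup}\label{setup}
We consider an exact category $\C$ with the following properties.
\begin{enumerate}
\item[(Ax1)] Transfinite compositions of inflations exist and are inflations.
\item[(Ax2)] For each object $A$ there is an infinite regular cardinal $\kappa$
such that
\[
\colim_{\alpha<\lambda}\Hom_\C(A,Y_\alpha)\la\Hom_\C(A,Y_\lambda)
\]
is bijective whenever $(Y_\alpha)_{\alpha\le\lambda}$ is a sequence whose steps
are inflations and $\lambda$ has cofinality at least $\kappa$.
\end{enumerate}
\end{setup}

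For a class $\U$ of objects, a {\bf $\U$-filtration} of $X$ is a sequence from
$0$ to $X$ whose steps are inflations with cokernels in $\U$. The objects which
have one form the class $\Filt\U$. The class $\U$ is {\bf generating} if every
object is the target of a deflation from a coproduct of members of $\U$.

\subsection{Approximations and homological sets}

A {\bf $\U$-precover} of $M$ is a map $U\to M$ with $U\in\U$ through which every
map from a member of $\U$ to $M$ factors. If every $M$ has one, $\U$ is
{\bf precovering}. The dual terms are {\bf preenvelope} and
{\bf preenveloping}. Put
\[
\U^{\perp_1}=\{T\mid \Ext^1_\C(U,T)=0\text{ for all }U\in\U\}
\]
and define $\lperp\U$ dually. A {\bf cotorsion pair} is a pair $(\U,\T)$ with
$\T=\U^{\perp_1}$ and $\U=\lperp\T$. For formal reasons, $(\lperp\T,\T)$ is one
whenever $\T=\clS^{\perp_1}$ for some $\clS$. The pair is {\bf complete} if each
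$M$ fits into conflations $0\to M\to T\to X\to0$ and $0\to T'\to X'\to M\to0$
with $T,T'\in\T$ and $X,X'\in\U$.

Let $\I$ be a set of inflations and $\Coker(\I)$ the class of their cokernels.
The set $\I$ is {\bf homological} if
\[
\Coker(\I)^{\perp_1}=\{T\mid T\to0\text{ is $\I$-injective}\}.
\]
It is {\bf strongly homological} if every conflation $0\to A\to B\to S\to0$ with
$S\in\Coker(\I)$ receives a morphism, equal to the identity on $S$, from a
conflation whose inflation belongs to $\I$. By the description of pushouts
above, this says that every inflation with cokernel in $\Coker(\I)$ is a pushout
of a member of $\I$.

\section{Attaching one cell at a time}
\label{sec:cells}

In this section $\C$ is as in Setup~\ref{setup} and $\I$ is a set of
inflations. We begin with the construction that produces all the
approximations.

\begin{constr}\label{constr}
Given $p_0\colon Y_0\to M$, we define objects $Y_\alpha$ and compatible maps
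$p_\alpha\colon Y_\alpha\to M$ by recursion. If $p_\alpha$ is $\I$-injective,
stop. Otherwise choose any unsolvable problem $x_\alpha=(i,u,v)$ for $p_\alpha$
with $i\in\I$. Let $Y_\alpha\infl Y_{\alpha+1}$ be the pushout of $i$ along $u$,
and let $p_{\alpha+1}$ be induced by $p_\alpha$ and $v$. At limit ordinals take
the colimit, which exists by (Ax1).
\end{constr}

\begin{prop}\label{prop:stop}
Construction~\ref{constr} stops, whatever choices are made. Hence every
morphism is a relative $\I$-cell complex followed by an $\I$-injective map.
\end{prop}

\begin{proof}
Suppose that it runs through all the ordinals. Let $P_\alpha$ be the set of
problems $(i,u,v)$ for $p_\alpha$ with $i\in\I$. For $\beta\le\alpha$, composing
$u$ with $Y_\beta\to Y_\alpha$ gives a map $P_\beta\to P_\alpha$ which preserves
solvability. The problem $x_\alpha$ is unsolvable, but its image in
$P_{\alpha+1}$ is solved by the other map in the pushout square. Thus no
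problem is chosen twice: an element of $P_\beta$ maps to $x_\alpha$ for at most
one $\alpha\ge\beta$. Since $P_\beta$ is a set, there is an ordinal
$g(\beta)>\beta$ which exceeds every $\alpha\ge\beta$ such that $x_\alpha$ comes
from $P_\beta$.

Take a regular cardinal $\kappa$ which works in (Ax2) for the domains of all
members of $\I$, and put $\beta_\xi=\sup_{\eta<\xi}g(\beta_\eta)$ for
$\xi<\kappa$, with $\beta_0=0$. These ordinals increase strictly, so
$\lambda=\sup_{\xi<\kappa}\beta_\xi$ has cofinality $\kappa$. By (Ax2), the map
$u$ in $x_\lambda=(i,u,v)$ factors through some $Y_{\beta_\xi}$. Then
$x_\lambda$ comes from $P_{\beta_\xi}$, and we get the contradiction
\[
\lambda<g(\beta_\xi)\le\beta_{\xi+1}<\lambda. \qedhere
\]
\end{proof}

Two elementary lemmas remain. The first is about lifting. Its part (1) is
standard, part (2) goes back to \cite[Proposition 4.2]{H1}, and part (3) is
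Eklof's lemma~\cite{Ek}. The possibility of obtaining (3) from lifting
properties is noted, for abelian categories, in the proof of
\cite[Proposition 1.3]{PS}; see also \cite[Lemma 6.2]{H1} and
\cite[Lemma 4.5]{PR}.

\begin{lemma}\label{lem:lift}
Let $p\colon Y\to M$ be a morphism and $\T$ a class of objects.
\begin{enumerate}
\item The class $\{j\mid j\lifts p\}$ is closed under pushouts and transfinite
compositions.
\item If $p$ is a deflation with kernel $T$, $j$ is an inflation with cokernel
$S$, and $\Ext^1_\C(S,T)=0$, then $j\lifts p$.
\item $\Filt{(\lperp\T)}=\lperp\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a problem $(j,u,v)$. If $j$ is a pushout of a map $i\lifts p$,
solve the problem obtained by restricting to $i$, and glue the solution to $u$.
If $j$ is the composition of a sequence $(Z_\alpha)_{\alpha\le\lambda}$ with
steps in the class, let $v_\alpha\colon Z_\alpha\to M$ be the restriction of
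$v$. Define compatible maps $h_\alpha\colon Z_\alpha\to Y$ with
$ph_\alpha=v_\alpha$ as follows: $h_0=u$, the map $h_{\alpha+1}$ is a solution
of $(Z_\alpha\to Z_{\alpha+1},h_\alpha,v_{\alpha+1})$, and at limit ordinals we
pass to the colimit. Then $h_\lambda$ solves $(j,u,v)$.

(2) Consider a problem $(j,u,v)$ with $j\colon A\infl B$. After pulling $p$ back
along $v$, we may assume that $M=B$ and $v=1_B$, so that $pu=j$. Let
$k\colon T\infl Y$ be the kernel of $p$ and $q\colon B\defl S$ the cokernel of
$j$. The deflation $qp$ has kernel $(k\;\,u)\colon T\oplus A\to Y$. Indeed, if
$qpz=0$, then $pz=ja$ for a unique $a$, and $z-ua=kt$ for a unique $t$. The
pushout of the inflation $(k\;\,u)$ along the projection $T\oplus A\to T$
splits, because $\Ext^1_\C(S,T)=0$. So there is $r\colon Y\to T$ with $rk=1$ and
$ru=0$. As $1-kr$ vanishes on $k$, it equals $hp$ for some $h\colon B\to Y$.
Then $hj=hpu=u$, and $php=p$ gives $ph=1_B$.

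(3) Let $X\in\Filt{(\lperp\T)}$ and let $d\colon E\defl X$ be a deflation with
kernel in $\T$. By (2) and (1) we have $(0\to X)\lifts d$, so $d$ splits. The
other inclusion is trivial.
\end{proof}

The second lemma records two familiar instances of the fact that colimits
commute with colimits. Its part (2) is needed only because coproducts occur in
the definition of a generating class.

\begin{lemma}\label{lem:colim}
The following assertions hold.
\begin{enumerate}
\item Pushouts of relative $\I$-cell complexes are relative $\I$-cell complexes.
\item $\Filt\U$ is closed under coproducts, for any class $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(Y_\alpha)_{\alpha\le\lambda}$ be a sequence of pushouts of members of
$\I$, and let $Y_0\to Z$ be a map. The pushouts
$Z_\alpha=Z\amalg_{Y_0}Y_\alpha$ exist by (Ax1). They form a sequence, since
pushouts commute with colimits of nonempty chains. By the pasting law,
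$Z_\alpha\to Z_{\alpha+1}$ is a pushout of $Y_\alpha\to Y_{\alpha+1}$, and hence
of a member of $\I$.

(2) Coproducts exist by (Ax1): add the summands one at a time. Let
$(G_{k,\alpha})_{\alpha\le\lambda_k}$ be a $\U$-filtration of $G_k$, for $k$ in
a well-ordered set. The ordinal sum $\lambda=\sum_k\lambda_k$ is a disjoint
union of intervals $L_k$ of order type $\lambda_k$. For $\gamma\le\lambda$, let
$\gamma(k)$ be the order type of $L_k\cap\gamma$ and put
$H_\gamma=\coprod_kG_{k,\gamma(k)}$. Each summand is continuous in $\gamma$, so
$(H_\gamma)_{\gamma\le\lambda}$ is a sequence from $0$ to $\coprod_kG_k$.
Passing from $\gamma$ to $\gamma+1$ raises exactly one $\gamma(k)$ by one. Hence
each step is the direct sum of an identity and a step of one of the given
filtrations.
\end{proof}

We can now prove the main result.

\begin{theor}[{\cite[Theorem 2.13]{SS}}]\label{thm:main}
Let $\C$ be an exact category satisfying \textup{(Ax1)} and \textup{(Ax2)}, and
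let $\I$ be a homological set of inflations. With $\clS=\Coker(\I)$ and
$\T=\clS^{\perp_1}$, we have:
\begin{enumerate}
\item $\ICells$ is precovering.
\item $\ICells\subseteq\Filt\clS$, with equality if $\I$ is strongly
homological.
\item $\T=(\ICells)^{\perp_1}=(\Filt\clS)^{\perp_1}$.
\item Every object $M$ admits a conflation $0\to M\to T\to X\to0$ with $T\in\T$
and $X\in\ICells$, and $\T$ is preenveloping.
\item If $\lperp\T$ is generating, then every object $M$ admits a conflation
$0\to T'\to X'\to M\to0$ with $T'\in\T$ and $X'\in\lperp\T$. Thus the cotorsion
pair $(\lperp\T,\T)$ is complete.
\item If $\Filt\clS$ is generating, then $\lperp\T$ is the class of direct
summands of objects of $\Filt\clS$.
\end{enumerate}
\end{theor}

\begin{proof}
(1) Proposition~\ref{prop:stop}, applied to $0\to M$, gives an $\I$-injective
map $p\colon X\to M$ with $X\in\ICells$. For each $Z\in\ICells$ we have
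$(0\to Z)\lifts p$ by Lemma~\ref{lem:lift}(1). This says that $p$ is a precover.

(2) Every pushout of a member of $\I$ is an inflation with cokernel in $\clS$,
and the converse holds when $\I$ is strongly homological.

(3) Pushing out the members of $\I$ along maps to $0$ shows that
$\clS\subseteq\ICells$. With (2) and Lemma~\ref{lem:lift}(3), this gives
\[
\clS\subseteq\ICells\subseteq\Filt\clS\subseteq\lperp\T.
\]
Both outer classes have right orthogonal $\T$, and so the inner ones do too.

(4) Proposition~\ref{prop:stop}, applied to $M\to0$, gives a relative $\I$-cell
complex $j\colon M\to T$ such that $T\to0$ is $\I$-injective. Since $\I$ is
homological, $T\in\T$. By (Ax1), $j$ is an inflation. Its pushout along $M\to0$
is $0\to\Coker j$, so $\Coker j\in\ICells$ by Lemma~\ref{lem:colim}(1). Finally,
$j\lifts(T'\to0)$ for every $T'\in\T$ by Lemma~\ref{lem:lift}(1), so $j$ is a
$\T$-preenvelope.

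(5) and (6). Put $\U=\lperp\T$ in the first case and $\U=\clS$ in the second.
In both cases $\clS\subseteq\U$ and $\Filt\U$ is generating. Given $M$,
Lemma~\ref{lem:colim}(2) therefore provides a conflation $0\to K\to G\to M\to0$
with $G\in\Filt\U$. As in (4), take a relative $\I$-cell complex $K\infl T'$
with $T'\in\T$, and form Salce's pushout
\begin{equation}\label{eq:salce}\tag{$*$}
\begin{CD}
0 @>>> K @>>> G @>>> M @>>> 0\\
@. @VVV @VVV @| @.\\
0 @>>> T' @>>> X' @>>> M @>>> 0.
\end{CD}
\end{equation}
By Lemma~\ref{lem:colim}(1), $G\to X'$ is a relative $\I$-cell complex.
Appending it to a $\U$-filtration of $G$ shows that $X'\in\Filt\U$.

In case (5), Lemma~\ref{lem:lift}(3) gives $X'\in\lperp\T$. The lower row is
then the required conflation, and completeness follows with (3) and (4). In
case (6), the lower row splits when $M\in\lperp\T$, so that $M$ is a summand of
$X'\in\Filt\clS$. Conversely, $\lperp\T$ contains $\Filt\clS$ by (3), and it is
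closed under summands because $\Ext^1_\C$ is additive.
\end{proof}

\begin{rem}\label{rem:history}
The factorization in Proposition~\ref{prop:stop} and the use of smallness are
Quillen's. Versions of his argument which avoid or identify redundant cells,
while still attaching many cells in each step, are due to
Radulescu-Banu~\cite{RB} and Garner~\cite{Ga}. Solving problems one by one is
familiar from the construction of existentially closed models
\cite[\S8.2]{Hod}, where the problems are listed in advance and one recursion
is nested inside another. Deriving a contradiction from a chain indexed by all
the ordinals is the method of the usual proof of Zorn's lemma and of Enochs'
construction of covers~\cite{En1}. The contradiction in our proof is an easy
form of pressing down; compare \cite[Theorem 8.7]{Je}. We know of no earlier
statement that the unscheduled process of Construction~\ref{constr} always
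stops. Unlike Quillen's, our factorization is not claimed to be functorial, but
functoriality is not part of \cite[Theorem 2.13]{SS}.
\end{rem}

\section{Applications to sets of objects}
\label{sec:appl}

In practice one starts with a set $\clS$ of objects, and needs a strongly
homological set of inflations with these cokernels. The next result supplies
it. It is \cite[Proposition 2.7]{SS} without the assumption, made there in the
case of a generating set, that sections have cokernels. We keep the idea of
indexing deflations by sets of maps from the generators. The saving comes from
choosing one deflation for each such set, instead of proving that a canonical
map is a deflation.

\begin{prop}\label{prop:sets}
Let $\C$ be an exact category with enough projectives or with a generating set.
Then every set $\clS$ of objects coincides, up to isomorphism, with $\Coker(\I)$
for some strongly homological set $\I$.
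\end{prop}

\begin{proof}
It suffices to find, for each $S\in\clS$, a set $R_S$ of deflations onto $S$
such that, for every deflation $q\colon B\defl S$, some member of $R_S$ factors
through $q$. The kernels of the members of all the $R_S$ then form the required
set $\I$. If there are enough projectives, one deflation from a projective
object will do.

Suppose that $\G$ is a generating set. For a deflation
$\rho\colon\coprod_kG_k\defl S$ with all $G_k\in\G$, let $c(\rho)$ be the set of
its components. This is a subset of the fixed set
$\bigcup_{G\in\G}\Hom_\C(G,S)$. Form $R_S$ by choosing one $\rho$ for each
subset which occurs. Given $q$, take a deflation $\pi$ onto $B$ from a coproduct
of members of $\G$, and let $\rho\in R_S$ satisfy $c(\rho)=c(q\pi)$. Every
component of $\rho$ factors through $q$, and hence so does $\rho$.
\end{proof}

This leads to the form of the theorem given in \cite[Corollary 2.15]{SS}.

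\begin{cor}
Let $\C$ be as in Setup~\ref{setup}, and let $\clS$ be a set of objects which
coincides up to isomorphism with $\Coker(\I)$ for a strongly homological set
$\I$. \textup{(}Under the hypotheses of Proposition~\ref{prop:sets}, any set
qualifies.\textup{)} Put $\T=\clS^{\perp_1}$.
\begin{enumerate}
\item Every object has a $\Filt\clS$-precover and a $\T$-preenvelope.
\item If $\clS$ is generating, then $(\lperp\T,\T)$ is complete, and $\lperp\T$
is the closure of $\Filt\clS$ under summands.
\item If $\C$ has enough projectives, then $(\lperp\T,\T)$ is complete, and
$\lperp\T$ consists of the summands of middle terms of conflations
$0\to P\to E\to X\to0$ with $P$ projective and $X\in\Filt\clS$.
\end{enumerate}
\end{cor}

\begin{proof}
We check that $\I$ is homological. If $T\in\T$, then $T\to0$ is $\I$-injective
by Lemma~\ref{lem:lift}(2). Conversely, let $T\to0$ be $\I$-injective. An
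inflation $T\infl E$ with cokernel in $\clS$ is a pushout of a member of $\I$,
so it splits by Lemma~\ref{lem:lift}(1).

Theorem~\ref{thm:main} now gives everything except the description of
$\lperp\T$ in (3). The objects $E$ in question lie in $\lperp\T$ by
Lemma~\ref{lem:lift}(3), and so do their summands. If $M\in\lperp\T$, form
\eqref{eq:salce} with $G$ projective. Then $M$ is a summand of $X'$, and
$G\infl X'$ has the same cokernel as $K\infl T'$, which is $\clS$-filtered.
\end{proof}

\end{document}
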